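\documentclass[10pt]{article}

\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\usepackage[top=3cm,bottom=4cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{\fill}$\Box$\par\vspace{4mm}}
\newcommand{\claimbegin}[1]{\par\noindent\underline{Proof of #1:}}
\newcommand{\claimend}[1]{\hfill\underline{End proof of #1.}\par\vspace*{2mm}}

\newcommand{\dist}{\textrm{dist}}
\newcommand{\MF}{\textit{MF}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\pagestyle{plain}

\title{How Likely is a Directed Planar Network to Fail\\ with respect to Max Flow}
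\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}
We consider a planar network whose edges and vertices have independent random capacities, and we
ask for the probability that its $st$-max flow is at most a given threshold. This probability is
\#P-hard to compute, it can be exponentially small, and without planarity it is \#BIS-hard to
approximate.

We give a fully polynomial randomized approximation scheme for it. Edges may be directed, $s$ and
$t$ may lie anywhere, the capacities have arbitrary finite distributions, and all numbers are
written in binary. The main step is a comparison theorem: if the dual graph is unrolled around $s$
and $t$, and all copies of its arcs are made independent, then the probability of a small cut
becomes the probability of a short path, up to a polynomial factor. We also sample the failure
scenarios and approximate the expected flow loss.

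\vspace{2mm}

\section{Introduction}

The distribution of the max flow in a network with random capacities has been investigated since
the work of Frank and Hakimi~\cite{frank-hakimi} in 1965. Its lower tail is the probability that
the network cannot meet a demand. Exact methods such as~\cite{evans} take exponential time, and
Monte Carlo methods~\cite{fishman,gertsbakh} come with no polynomial bound for a prescribed
relative error. Relative error is the relevant notion, because in a well designed network a failure
is a rare event.

The simplest case has capacities in $\{0,1\}$ and asks for the probability that the max flow is
zero. This is \emph{two-terminal unreliability}, and its complement is \emph{two-terminal
reliability}. Both are \#P-hard~\cite{valiant}, even in planar graphs and in planar acyclic
digraphs~\cite{provan}. One therefore looks for a \emph{fully polynomial randomized approximation
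scheme} (FPRAS): an algorithm that returns the answer within a factor $1\pm\eps$, with probability
at least $3/4$, in time polynomial in the input size and in $1/\eps$. For general graphs the
following is known.

\begin{theorem}[\cite{ffg,feng-guo}]\label{th:known}
Two-terminal reliability has an FPRAS in directed and in undirected graphs. An FPRAS for
two-terminal unreliability, in undirected graphs or in acyclic digraphs, would give an FPRAS for
\#BIS, the problem of counting independent sets in bipartite graphs.
\end{theorem}

Chen and Liu~\cite{chen-liu} extended the positive part of Theorem~\ref{th:known} to disjoint paths
between two sets of terminals. The negative part suggests that the lower tail can be approximated
only in restricted networks. Karger~\cite{karger} gave an FPRAS for undirected two-terminal
unreliability when the minimum $st$-cut has the same order as the global minimum cut. For
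undirected planar graphs, Karp and Luby~\cite{karp-luby} gave an algorithm that is efficient when
the failure probabilities are small, and if $s$ and $t$ share a face then Theorem~\ref{th:known} can
be applied to the dual graph. All these results concern connectivity. We know of no published FPRAS
for the lower tail of the max flow in planar networks.

A deterministic measure of vulnerability was studied by Balzotti and
Franciosa~\cite{balzotti-franciosa}. They approximate, for each single edge or vertex of an
undirected planar graph, its \emph{vitality}, that is, the flow lost when it is removed. In this
paper we study vulnerability in the setting in which all elements degrade at the same
time and at random.

\paragraph{Our contribution}
A \emph{random planar network} is a planar graph $G$ in which every edge is either directed or
undirected, and every edge and every vertex has a random capacity. The capacities are independent,
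and each of them takes finitely many values in $\mathbb{N}\cup\{\infty\}$. The input lists these
values in binary, together with their positive rational probabilities. Given two vertices
$s\neq t$, we denote by $\MF$ the value of the max flow from $s$ to $t$; the capacities of $s$ and
$t$ are ignored. Given a threshold $D\in\mathbb{N}$, also in binary, the \emph{failure probability}
is
\[
p=\Pr[\MF\leq D].
\]

\begin{theorem}\label{th:main}
There is an FPRAS for the failure probability of a random planar network. Moreover, if $p>0$, then
in time polynomial in the input size and in $1/\eps$ we can sample the capacities conditioned on
$\MF\leq D$, with total variation error at most $\eps$.
\end{theorem}

We stress that the error is only in the probability: the threshold $D$ is respected exactly. No
assumption is made on the size of $p$, on the distributions, or on the position of $s$ and $t$. By
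Theorem~\ref{th:known}, planarity cannot be dropped, even for $D=0$, unless \#BIS has an FPRAS.

\paragraph{Expected vitality and multiple demands}
Assume that each element either keeps a finite nominal capacity or fails, and let $D$ be the nominal
max flow. Then $D-\MF$ is the vitality of the set of failed elements. The first corollary
approximates its mean, however small it is. The second one deals with several pairs of terminals.

\begin{corollary}\label{cor:loss}
There is an FPRAS for $\Ex[\max\{D-\MF,0\}]$ in random planar networks.
\end{corollary}

\begin{corollary}\label{cor:multiple}
Given a random planar network and triples $(s_i,t_i,D_i)$, for $1\leq i\leq k$, there is an FPRAS
for the probability that, for at least one $i$, the max flow from $s_i$ to $t_i$ is at most $D_i$.
\end{corollary}

\paragraph{Our approach}
Itai and Shiloach~\cite{itai-shiloach} cut the dual graph along a shortest path, so that a minimum
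cut becomes a path between two copies of one vertex. Balzotti and
Franciosa~\cite{balzotti-franciosa} group these paths into classes of similar length, and use the
classes to divide the dual into slices. By exchanging subpaths at a crossing they show that each
distance they need can be found inside a single slice, with a small additive loss.

Two obstacles prevent a direct use of this scheme. The path along which one should cut depends on
the capacities, which are random. Moreover, in directed networks a minimum cut may cross that path
many times even when the capacities are fixed, see~\cite{mozes}. So we unroll the dual instead of
cutting it, as in~\cite{erickson}, and we give \emph{independent} lengths to all copies of an arc.
In general this can increase the probability of a short path by an exponential factor, since a path
blocked at one copy of an arc can try another copy. Our main technical result,
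Proposition~\ref{prop:cover}, says that for the paths representing cuts the increase is only
polynomial.

The proof resembles that of~\cite{balzotti-franciosa} in using classes and slices, with the additive loss measured in the
logarithm of a probability. We group paths into classes of similar \emph{probability}, as is done
for counting knapsack solutions in~\cite{svv}. We give each class a cost that mixes length and
probability, much as capacity and removal cost are mixed for network interdiction in~\cite{burch}.
By exchanging subpaths at a repeated node we show that winding around $s$ is always expensive (see
Lemma~\ref{lemma:height}). This yields slices that do not depend on the random capacities and that
contain at most one copy of each arc. Inside a slice, independent copies give no advantage, and
paths that change slice more than a constant number of times contribute little.

It remains to estimate the probability of a short path, for which we adapt the Markov chain approach
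to reliability of Feng, Fu and Guo~\cite{ffg}, and to remove the polynomial factor, for which we use
the method of Sinclair and Jerrum~\cite{sinclair-jerrum}. We prove both steps in the form we need.

\paragraph{Structure of the paper}
Section~\ref{sec:planar} translates the problem to the dual and recalls two correlation
inequalities. Section~\ref{sec:theory} states the comparison theorem and proves the lemmas behind
it, and Section~\ref{sec:slicing} completes its proof by slicing. Short paths are treated in
Section~\ref{sec:paths}. Theorem~\ref{th:main} is proved in Section~\ref{sec:failure} and its
corollaries in Section~\ref{sec:corollaries}. Section~\ref{sec:conclusions} lists what remains open.

\section{Max flow in random planar networks}\label{sec:planar}

This section collects the classical facts on which we build. Paths and cycles have no repeated
nodes, while walks may have them; a single node is a path. A number $\hat x$ is \emph{within a
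factor} $R$ of $x$ if $x/R\leq\hat x\leq Rx$. Our algorithms toss coins with rational bias, which
can be simulated by fair coins with exponentially small error.

\subsection{The dual digraph $H$}

We may assume that $G$ is connected and has no loops. We subdivide every edge by a new vertex that
inherits its capacity; the two halves keep the direction of the edge, if any, and have infinite
capacity. Now only vertices have a relevant capacity, denoted by $c(\cdot)$. A \emph{separator} is a
set $X\subseteq V(G)\setminus\{s,t\}$ that meets every path from $s$ to $t$ respecting the
directions. By the max-flow min-cut theorem, $\MF$ is the minimum of $\sum_{v\in X}c(v)$ over all
separators $X$.

We fix an embedding of $G$ and we draw the following plane graph, which is a variant of the dual
used for vertex capacities in~\cite{khuller-naor}. It has a node inside each face of $G$ and a node
on each vertex other than $s$ and $t$. For each corner of a face $f$ at a vertex $v\notin\{s,t\}$, a
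\emph{corner edge} joins $v$ to the node of $f$; it gives one arc in each direction. For each
directed edge of $G$ we draw its dual edge, oriented from the left of the edge to its right, and we
subdivide it once to avoid loops.

Let $\gamma$ be a curve from $s$ to $t$ that avoids the nodes of this plane graph and crosses each of
its edges at most once. The \emph{winding} $\omega(e)$ of an arc $e$ is $1$ if $e$ crosses $\gamma$
from right to left, $-1$ if it crosses $\gamma$ from left to right, and $0$ otherwise. The winding of
a walk is the sum of the windings of its arcs. For a closed walk this signed number of crossings is
the same for every curve from $s$ to $t$, and for a cycle it lies in $\{-1,0,1\}$ by the Jordan curve
theorem.

Finally we split each node placed on a vertex $v$ into two nodes, one receiving the incoming arcs and
one emitting the outgoing arcs. We join the first to the second by an arc of length $c(v)$ and
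winding $0$. All other arcs have length $0$. We call the resulting digraph $H$, and we denote by
$w(e)$ the length of an arc $e$. Thus $H$ has no loops, its lengths are independent, and
\begin{equation}\label{eq:cycle}
\text{every cycle of $H$ has winding at most $1$.}
\end{equation}

\begin{proposition}\label{prop:duality}
The following are equivalent: (i) $\MF\leq D$; (ii) $H$ has a cycle of winding $1$ and length at most
$D$; (iii) $H$ has a closed walk of positive winding and length at most $D$.
\end{proposition}
\begin{proof}
Clearly (ii) implies (iii). Let $W$ be as in (iii), and let $X$ be the set of vertices of $G$ visited
by $W$. If a path $Q$ from $s$ to $t$ respects the directions and avoids $X$, then $W$ meets $Q$ only
by crossing directed edges of $Q$ from left to right. This gives $\omega(W)\leq0$, a contradiction.
So $X$ is a separator of capacity at most $D$, and (i) holds.

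Now let $X$ be a separator of capacity at most $D$, and let $S$ be the set of vertices reachable from
$s$ in $G-X$. For each edge $uv$ with $u\in S$ and $v\notin S$, orient its dual curve from right to
left as seen by walking from $u$ to $v$. These curves form a union of closed curves. Their total
winding is $1$, because a path from $s$ to $t$ in the underlying undirected graph leaves $S$ once
more than it enters $S$. If $v\notin X$, then the edge is directed from $v$ to $u$, and its dual curve
is present in $H$ with the required orientation. If $v\in X$, then we slide the curve along the edge
until it consists of two corner edges at $v$; it does not pass over $s$ or $t$. We obtain closed
walks of $H$, of total winding $1$, that visit no vertex of $G$ outside $X$. When we decompose them
into cycles, some cycle has positive winding. By~\eqref{eq:cycle} it satisfies (ii).
\end{proof}

From now on we work only with $H$, and planarity is used only through~\eqref{eq:cycle}. We denote by
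$n\geq2$ the number of nodes of $H$, and we fix an integer $L$, polynomial in the input size, such
that every possible outcome of $w$ has probability at least $2^{-L}$. We set
\[
B=2n^3(L+1).
\]

\subsection{Correlation inequalities}

Consider finitely many independent lengths, each with finitely many values. An event is
\emph{decreasing} if it remains true when lengths are decreased. Events $A_1,\ldots,A_m$ \emph{occur
disjointly} in an outcome if there are pairwise disjoint sets of arcs $I_1,\ldots,I_m$ such that, for
each $i$, the lengths of the arcs of $I_i$ in that outcome suffice to force $A_i$.

\begin{theorem}[\cite{harris},\cite{bk},\cite{reimer}]\label{th:correlation}
Let $A_1,\ldots,A_m$ be decreasing events. Then
\begin{itemize}\itemsep0em
\item $\Pr[A_1\cap\cdots\cap A_m]\geq\prod_i\Pr[A_i]$ (Harris inequality),
\item $\Pr[A_1,\ldots,A_m\text{ occur disjointly}]\leq\prod_i\Pr[A_i]$ (BKR inequality).
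\end{itemize}
\end{theorem}

\section{Our theoretical results}\label{sec:theory}

Subsection~\ref{sub:cover} states the comparison between cuts and paths, and proves its easy half.
For the other half we introduce classes of paths in Subsection~\ref{sub:classes}, and we relate
their cost to their winding in Subsection~\ref{sub:height}.

\subsection{Cuts vs.\ paths in the independent cover}\label{sub:cover}

\begin{definition}
The \emph{independent cover} $\tH$ has a node $(v,j)$ for each $v\in V(H)$ and each integer $j$ with
$|j|\leq n$. For each arc $e$ of $H$ from $u$ to $v$, it has an arc $(e,j)$ from $(u,j)$ to
$(v,j+\omega(e))$ whenever both nodes exist. The length of $(e,j)$ is distributed as $w(e)$, and all
lengths in $\tH$ are independent.
\end{definition}

For $z\in V(H)$ let $x_z=(z,0)$ and $y_z=(z,1)$. We define
\[
\tp_z=\Pr[\dist_{\tH}(x_z,y_z)\leq D],\qquad \tp=\max_{z\in V(H)}\tp_z.
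\]

\begin{proposition}\label{prop:cover}
It holds that $p/n\leq\tp\leq(2B)^{34}p$.
\end{proposition}

The lower bound is an instance of McDiarmid's argument for clutter percolation~\cite{mcdiarmid}.

\begin{lemma}\label{lemma:lower}
It holds that $p\leq n\tp$.
\end{lemma}
\begin{proof}
Fix $z$. A cycle of winding $1$ through $z$ has at most $n$ arcs, so it lifts to a path of $\tH$ from
$x_z$ to $y_z$. This path contains at most one copy of each arc of $H$. Let $A_z$ be the event that
one of these lifts has length at most $D$. If all copies of each arc $e$ had the common length
$w(e)$, then Proposition~\ref{prop:duality} would give $p\leq\sum_z\Pr[A_z]$.

We take the arcs $e$ one at a time, and we replace the common length of the copies of $e$ by
independent lengths. Condition on the lengths of the copies of all other arcs. Either $A_z$ holds
through a lift that avoids the copies of $e$, or there are thresholds $b_j$, possibly $-\infty$, such
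that $A_z$ holds exactly when some copy $(e,j)$ has length at most $b_j$. In the latter case the
conditional probability of $A_z$ is $\max_j\Pr[w(e)\leq b_j]$ before the replacement, and it is at
least this value afterwards. So $\Pr[A_z]$ never decreases, and at the end it is at most $\tp_z$.
\end{proof}

\subsection{Classes of paths}\label{sub:classes}

For nodes $u,v$ of $H$ and integers $k,\ell$, let $g_{uvk}(\ell)$ be the probability that $H$ has a
path from $u$ to $v$ of winding $k$ and length at most $\ell$. There can be exponentially many
relevant values of $\ell$, so we group them by probability.

\begin{definition}
A \emph{class} is a tuple $\theta=(u,v,k,r)$, with $r\in\mathbb{N}$, such that the set
\[
\{\ell\in\{0,\ldots,D\}\,|\,2^{-r-1}<g_{uvk}(\ell)\leq2^{-r}\}
\]
is not empty. We denote by $\ell(\theta)$ and $\ell^+(\theta)$ the minimum and the maximum of this
set, and we define $\omega(\theta)=k$ and $g(\theta)=g_{uvk}(\ell(\theta))$.
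\end{definition}

Every class has $|k|<n$ and $r\leq L$, so there are at most $B$ classes. By definition,
\begin{equation}\label{eq:double}
g_{uvk}(\ell^+(\theta))\leq2g(\theta).
\end{equation}
Consider a path of $H$ from $u$ to $v$ of winding $k$, and give to each of its arcs one of its
possible lengths. If the total is $\ell\leq D$, then $g_{uvk}(\ell)>0$. Hence there is a unique class
$\theta=(u,v,k,r)$ with $\ell(\theta)\leq\ell\leq\ell^+(\theta)$, which we call the \emph{class of
the path}.

Let $K$ be the digraph on $V(H)$ that has an arc from $u$ to $v$, of winding $k$, for each class
$(u,v,k,r)$. We stress that $K$ is not random. It is used only in the analysis.

\begin{lemma}\label{lemma:harris}
Let $\theta_1,\ldots,\theta_m$ be a closed walk of $K$ of winding $1$ with
$\sum_i\ell(\theta_i)\leq D$. Then $\prod_ig(\theta_i)\leq p$.
\end{lemma}
\begin{proof}
Let $A_i$ be the event that $H$ has a path with the endpoints and the winding of $\theta_i$, and of
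length at most $\ell(\theta_i)$. It is decreasing and has probability $g(\theta_i)$. If all the
$A_i$'s hold, then $H$ has a closed walk of winding $1$ and length at most $D$. We conclude by
Proposition~\ref{prop:duality} and the Harris inequality.
\end{proof}

\subsection{Winding vs.\ cost}\label{sub:height}

In this subsection we assume that $0<p<1$, and we set $\Lambda=\ln(1/p)$. The \emph{cost} of a class
$\theta$ is
\[
\Phi(\theta)=\frac{\ell(\theta)}{D+1}+\frac{\ln(1/g(\theta))}{\Lambda}\geq0,
\]
and the cost of a walk of $K$ is the sum of the costs of its arcs. A closed walk of winding $1$ is
either too long or too unlikely: the first terms sum to at least $1$, or else the second terms do, by
Lemma~\ref{lemma:harris}. Thus
\begin{equation}\label{eq:one}
\text{every closed walk of $K$ of winding $1$ has cost at least $1$.}
\end{equation}
Our goal is to show that the cost grows linearly with the winding. The next lemma finds the node at
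which we exchange subpaths.

\begin{lemma}\label{lemma:chord}
Every closed walk $W$ of $H$ of positive winding contains a closed subwalk, formed by consecutive
arcs of $W$, of winding exactly $1$.
\end{lemma}
\begin{proof}
Among the closed subwalks of positive winding formed by consecutive arcs, let $W'$ have the fewest
arcs. The part of $W'$ after its first arc is, like any walk, a path with some closed subwalks
inserted at its nodes. These subwalks have fewer arcs than $W'$, so their windings are at most $0$.
The path and the first arc form a cycle. Hence $\omega(W')\leq1$ by~\eqref{eq:cycle}.
\end{proof}

The following lemma is the core of the paper.

\begin{lemma}\label{lemma:height}
If $0<p\leq B^{-12}$, then there is a function $h:V(H)\to\mathbb{R}$ such that every class $\theta$
from $u$ to $v$ satisfies
\[
\Phi(\theta)\geq\tfrac12\big(\omega(\theta)+h(v)-h(u)\big).
\]
\end{lemma}
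\begin{proof}
It suffices to prove that $K$ has no negative cycle for the weights $2\Phi-\omega$. Indeed, we can
then define $h(v)$ as the minimum weight of a walk of $K$ ending at $v$.

There is nothing to prove if no cycle of $K$ has positive winding. Otherwise, let $\lambda\geq0$ be
the minimum of $\Phi(C)/\omega(C)$ over the cycles $C$ of positive winding. By decomposing into
cycles, every closed walk $Y$ of $K$ satisfies $\Phi(Y)\geq\lambda\omega(Y)$. We have to show that
$\lambda\geq1/2$. Let $C=\theta_1,\ldots,\theta_m$ attain the minimum, and let $k=\omega(C)$; note
that $m\leq n$. If $k=1$, then $\lambda\geq1$ by~\eqref{eq:one}. So we assume that $k\geq2$, and we
need the following claim.

\begin{enumerate}[label=a)]
\item There are closed walks $C_1$ and $C_2$ of $K$, of windings $1$ and $k-1$, such that
$\Phi(C_1)+\Phi(C_2)\leq\Phi(C)+1/2$.
\end{enumerate}
\claimbegin{a)}
let $w_1,\ldots,w_m$ be independent samples of the lengths of $H$. Let $A$ be the event that for
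every $i$ there is a path $P_i$ with the endpoints and the winding of $\theta_i$ such that
$w_i(P_i)\leq\ell(\theta_i)$. Then $\Pr[A]=\prod_ig(\theta_i)$.

For each outcome in $A$ we fix such paths, and we apply Lemma~\ref{lemma:chord} to the closed walk
$P_1\circ\cdots\circ P_m$. We obtain a closed subwalk of winding $1$ whose first arc is in $P_i$ and
whose last arc is in $P_j$, for some $i\leq j$. Since a path has no repeated nodes, $i<j$. The start
of the subwalk splits $P_i$ into a prefix and a suffix; let $\alpha$ and $\alpha'$ be their classes
under $w_i$. The end of the subwalk splits $P_j$ into a prefix and a suffix; let $\beta$ and $\beta'$
be their classes under $w_j$. Then
\begin{equation}\label{eq:lengths}
\ell(\alpha)+\ell(\alpha')\leq\ell(\theta_i),\qquad\ell(\beta)+\ell(\beta')\leq\ell(\theta_j),
\end{equation}
and
\[
C_1=\alpha',\theta_{i+1},\ldots,\theta_{j-1},\beta
\qquad\text{and}\qquad
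C_2=\theta_1,\ldots,\theta_{i-1},\alpha,\beta',\theta_{j+1},\ldots,\theta_m
\]
are closed walks of $K$ of windings $1$ and $k-1$.

The tuple $(i,j,\alpha,\alpha',\beta,\beta')$ has at most $n^2B^4$ values. We fix a value that
occurs with probability at least $\Pr[A]/(n^2B^4)$. When it occurs, under $w_i$ there are two
arc-disjoint paths, with the endpoints and windings of $\alpha$ and $\alpha'$, and of lengths at most
$\ell^+(\alpha)$ and $\ell^+(\alpha')$. By the BKR inequality and~\eqref{eq:double}, this has
probability at most $4g(\alpha)g(\alpha')$. The same argument applies to $w_j$. Since the samples are
independent,
\[
\frac{1}{n^2B^4}\prod_{l}g(\theta_l)\leq
16\,g(\alpha)g(\alpha')g(\beta)g(\beta')\prod_{l\neq i,j}g(\theta_l).
\]
We have $16n^2\leq B^2$ and $\Lambda\geq12\ln B$, so
\[
\ln\frac{1}{g(\alpha)g(\alpha')g(\beta)g(\beta')}\leq
\ln\frac{1}{g(\theta_i)g(\theta_j)}+\frac{\Lambda}{2}.
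\]
Together with~\eqref{eq:lengths}, this gives
$\Phi(\alpha)+\Phi(\alpha')+\Phi(\beta)+\Phi(\beta')\leq\Phi(\theta_i)+\Phi(\theta_j)+1/2$.
\claimend{a)}

By~\eqref{eq:one} we have $\Phi(C_1)\geq1$, and moreover $\Phi(C_2)\geq\lambda(k-1)$. Thus a) implies
$1+\lambda(k-1)\leq\lambda k+1/2$, that is, $\lambda\geq1/2$.
\end{proof}

\section{Slicing $\tH$ preserving approximated probabilities}\label{sec:slicing}

We now use the function $h$ to divide $\tH$ into slices. Lemma~\ref{lemma:slice} shows that a single
slice behaves like a part of $H$. Then we prove Proposition~\ref{prop:cover} by summing over the
ways in which a path can move from slice to slice.

\begin{definition}
Given $h:V(H)\to\mathbb{R}$, the \emph{height} of a node $(v,j)$ of $\tH$ is $h(v)+j$. For a node $x$
of $\tH$, the \emph{slice} $\Omega_x$ is the subgraph induced by the nodes whose height differs from
the height of $x$ by less than $1/2$.
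\end{definition}

\begin{lemma}\label{lemma:slice}
Let $x=(u,j)$ and $y=(v,j+k)$ be nodes of $\tH$. Every path of $\Omega_x$ from $x$ to $y$, and every
arc of $\tH$ from $x$ to $y$, projects to a path of $H$ of winding $k$. Moreover, each of the
following events has probability at most $g_{uvk}(\ell)$:
\begin{itemize}\itemsep0em
\item $\Omega_x$ has a path from $x$ to $y$ of length at most $\ell$,
\item $\tH$ has an arc from $x$ to $y$ of length at most $\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
The heights of two copies of a node differ by at least $1$. So $\Omega_x$ contains at most one copy
of each node, and hence of each arc, of $H$. Thus the projection is an isomorphism between
$\Omega_x$ and a subgraph of $H$, and it preserves the joint distribution of the lengths. Similarly,
the arcs from $x$ to $y$ are copies of distinct arcs of $H$. Each of these is a path, because $H$ has
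no loops. In both cases the winding is the difference $k$ between the second coordinates of $y$ and
$x$.
\end{proof}

{
\renewcommand{\theproposition}{\ref{prop:cover}}
\begin{proposition}
It holds that $p/n\leq\tp\leq(2B)^{34}p$.
\end{proposition}
\addtocounter{proposition}{-1}
}
\begin{proof}
The first inequality is Lemma~\ref{lemma:lower}. If $\tp>0$, then some path of $\tH$ from $x_z$ to
$y_z$ has length at most $D$ when all arcs take their least values. It projects to a closed walk of
winding $1$, so $p>0$ by Proposition~\ref{prop:duality}. This settles the case $p=0$. The case
$p>(2B)^{-24}$ is trivial. So we assume that $0<p\leq(2B)^{-24}$, we take $h$ from
Lemma~\ref{lemma:height}, and we fix $z\in V(H)$.

Let $P$ be a path of $\tH$ from $x_z$ to $y_z$ of length at most $D$. We set $u_0=x_z$. Given $u_i$,
let $P_i$ be the longest subpath of $P$ that starts at $u_i$ and stays in $\Omega_{u_i}$. If $P_i$
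does not end at $y_z$, then let $e_i$ be the next arc of $P$ and let $u_{i+1}$ be its head. For some
$m\geq0$ we obtain $2m+1$ \emph{pieces},
\[
P=P_0\circ e_0\circ P_1\circ\cdots\circ e_{m-1}\circ P_m,
\]
and the heights of $u_i$ and $u_{i+1}$ differ by at least $1/2$ for every $i<m$. By
Lemma~\ref{lemma:slice} every piece projects to a path of $H$, so it has a class. We call the sequence
$\theta_0,\ldots,\theta_{2m}$ of these classes the \emph{trace} of $P$. It is a closed walk of $K$ of
winding $1$ with $\sum_i\ell(\theta_i)\leq D$.

\begin{enumerate}[label=b)]
\item Every trace $\theta_0,\ldots,\theta_{2m}$ satisfies
$\prod_ig(\theta_i)\leq\min\{p,\,p^{m/8-1}\}$.
\end{enumerate}
\claimbegin{b)}
the bound $p$ is Lemma~\ref{lemma:harris}. Let $\Delta_i$ be the change of height along the piece
of class $\theta_i$. If $\theta_i$ goes from $u$ to $v$, then
$\Delta_i=\omega(\theta_i)+h(v)-h(u)$. So Lemma~\ref{lemma:height} gives
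$\Phi(\theta_i)\geq\max\{\Delta_i,0\}/2$. We have $\sum_i\Delta_i=1$ and $\sum_i|\Delta_i|\geq m/2$,
thus the positive $\Delta_i$'s sum to at least $m/4$. It follows that
$\sum_i\Phi(\theta_i)\geq m/8$. The terms $\ell(\theta_i)/(D+1)$ contribute less than $1$ to this
sum, hence $\sum_i\ln(1/g(\theta_i))\geq(m/8-1)\Lambda$.
\claimend{b)}

Now fix a trace with $2m+1$ classes. It determines the endpoints in $\tH$ of all pieces, and so also
the slices $\Omega_{u_i}$. Suppose that some path has this trace. Then for each $i$ one of the two
events of Lemma~\ref{lemma:slice} holds with $\ell=\ell^+(\theta_i)$: the first if $i$ is even, the
second if $i$ is odd. These events occur disjointly, since the pieces of a path share no arc. By the
BKR inequality in $\tH$, Lemma~\ref{lemma:slice} and~\eqref{eq:double}, the probability that some
path has the given trace is at most $2^{2m+1}\prod_ig(\theta_i)$.

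There are at most $B^{2m+1}$ traces with $2m+1$ classes. We apply b), writing $m=16+i$ when $m>16$:
\[
\tp_z\leq\sum_{m=0}^{16}(2B)^{2m+1}p+(2B)^{33}p\sum_{i\geq1}\big((2B)^2p^{1/8}\big)^i.
\]
The first sum is at most $2(2B)^{33}p$. The last sum is at most $1$, because
$(2B)^2p^{1/8}\leq1/(2B)\leq1/2$. Hence $\tp_z\leq3(2B)^{33}p\leq(2B)^{34}p$.
\end{proof}

\section{Computing the probability of a short path}\label{sec:paths}

To use Proposition~\ref{prop:cover} we need a rough estimate of $\tp_z$. If all lengths are $0$ or
$\infty$, then $\tp_z$ is a two-terminal reliability, and Theorem~\ref{th:known} applies. For general
lengths we use a Markov chain whose weights are learned gradually. This approach is due to Jerrum,
Sinclair and Vigoda~\cite{jsv}, and it was applied to reliability in the first version
of~\cite{ffg}. We claim no novelty for the method.

\begin{lemma}\label{lemma:paths}
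Let $J$ be a digraph with independent random arc lengths, specified in the same way as capacities.
Let $a,b$ be nodes of $J$, let $D\in\mathbb{N}$ and let $\eta>0$. In time polynomial in the input size
and in $\log(1/\eta)$ we compute a number that, with probability at least $1-\eta$, is within a
factor $2$ of $\Pr[\dist_J(a,b)\leq D]$.
\end{lemma}

In the rest of this section $n$ and $m$ are the numbers of nodes and arcs of $J$, and $M$ is the
number of pairs formed by an arc and one of its possible lengths. We denote by $\mu$ the distribution
of the length function $w$, and we choose a polynomially bounded integer $L$ with
$\mu(w)\geq2^{-L}$ for every possible $w$. Let $d_v(w)=\dist_w(v,b)$. For $\ell\in\{0,\ldots,D\}$ and
a \emph{cap} $T\geq1$ we define
\[
F_v(\ell)=\Pr[d_v(w)\leq\ell],\qquad\rho^T_v(\ell)=\frac{1}{\max\{F_v(\ell),1/T\}}.
\]
The function $\rho^T_v$ is non-increasing, and $\rho^T_b=1$.

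We need two inequalities. If $\ell'+\ell\leq D$, then the Harris inequality gives
$F_u(\ell'+\ell)\geq\Pr[\dist(u,v)\leq\ell']\,F_v(\ell)$. Therefore
\begin{equation}\label{eq:triangle}
\Pr[\dist(u,v)\leq\ell']\cdot\rho^T_u(\ell'+\ell)\leq\rho^T_v(\ell).
\end{equation}
Next, let $X$ be a function of $w$ with finite values $x_1<x_2<\cdots$, and let
$q_i=\Pr[X\leq x_i]$. For $i\geq2$ we have $(q_i-q_{i-1})/q_i\leq\ln(q_i/q_{i-1})$, so
\begin{equation}\label{eq:harmonic}
\sum_i\frac{\Pr[X=x_i]}{\Pr[X\leq x_i]}\leq1+\ln\frac{1}{q_1}\leq L+1.
\end{equation}

\subsection{Sampling with given weights}

We say that weights $\hat\rho_v(\ell)$ are \emph{good for} $T$ if each of them is within a factor $8$
of $\rho^T_v(\ell)$, and $\hat\rho_b=1$. A \emph{state} is a pair $(w,v)$ with $d_v(w)\leq D$. We
consider the distribution on states
\[
\pi(w,v)=\mu(w)\,\hat\rho_v(d_v(w))/Z,
\]
where $Z$ is the normalizing constant. By~\eqref{eq:harmonic} we have $Z\leq8n(L+1)$, so
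$\pi(\sigma)\geq2^{-L}/(64n(L+1))$ for every state $\sigma$.

\begin{lemma}\label{lemma:mixing}
Given weights that are good for $T$, we sample from $\pi$ with total variation error $\eta$ in time
polynomial in the input size and in $\log(1/\eta)$, using polynomially many evaluations of the
weights.
\end{lemma}
\begin{proof}
We use a lazy Metropolis chain $\mathcal{P}$. From a state $\sigma=(w,v)$, with probability $1/2$ we
do nothing. Otherwise we choose uniformly one of the $M$ pairs and one of the $n$ nodes, we give the
chosen length to the chosen arc, and we replace $v$ by the chosen node. If the result $\sigma'$ is a
state, then we move to it with probability $\min\{1,\pi(\sigma')/\pi(\sigma)\}$. The chain is
reversible with respect to $\pi$. If the length functions of two distinct states $\sigma,\sigma'$
differ in at most one arc, then
\begin{equation}\label{eq:metropolis}
\pi(\sigma)\mathcal{P}(\sigma,\sigma')\geq\frac{\min\{\pi(\sigma),\pi(\sigma')\}}{2nM}.
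\end{equation}

To bound the spectral gap, we draw $(w,u)$ from $\pi$ and, independently, $w'$ from $\mu$. We run
Dijkstra's algorithm from $u$ under $w$, breaking ties in a fixed way. When it settles a node, it
reads the lengths of the outgoing arcs in a fixed order. At the end we read the remaining arcs in a
fixed order. Let $e_1,\ldots,e_m$ be the order in which the arcs are read. Each $e_j$ is determined
by $u$ and by the lengths of the previous arcs.

Let $P$ be the path from $u$ to $b$ in the shortest path tree. Its arcs are read in the order in which
they appear on $P$. So those among $e_1,\ldots,e_j$ form a prefix of $P$; let $v_j$ be its last node.
Let $w_j$ agree with $w'$ on $e_1,\ldots,e_j$ and with $w$ elsewhere, and let $\overline{w}_j$ agree
with $w$ on $e_1,\ldots,e_j$ and with $w'$ elsewhere. The prefix keeps its length under
$\overline{w}_j$, and the rest of $P$ keeps its length under $w_j$. Hence
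\begin{equation}\label{eq:split}
\dist_{\overline{w}_j}(u,v_j)+d_{v_j}(w_j)\leq d_u(w)\leq D.
\end{equation}
In particular $\sigma_j=(w_j,v_j)$ is a state. We have $\sigma_0=(w,u)$ and $\sigma_m=(w',b)$, and
consecutive length functions differ in at most one arc.

\begin{enumerate}[label=c)]
\item For every $j$ and every state $\sigma$, it holds that
$\Pr[\sigma_j=\sigma]\leq64n(L+1)\,\pi(\sigma)$.
\end{enumerate}
\claimbegin{c)}
for fixed $u$ and $j$, the map $(w,w')\mapsto(w_j,\overline{w}_j)$ is injective, because running the
same procedure on $\overline{w}_j$ recovers $e_1,\ldots,e_j$. Moreover
$\mu(w)\mu(w')=\mu(w_j)\mu(\overline{w}_j)$. Let $\sigma=(\xi,v)$. By~\eqref{eq:split} and the
monotonicity of $\rho^T_u$,
\[
\Pr[\sigma_j=\sigma]\leq\frac{8\mu(\xi)}{Z}\sum_u\sum_{\overline{w}}\mu(\overline{w})\,
\rho^T_u\big(\dist_{\overline{w}}(u,v)+d_v(\xi)\big),
\]
where $\overline{w}$ ranges over the length functions for which the argument of $\rho^T_u$ is at most
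$D$. We apply~\eqref{eq:triangle}, and then~\eqref{eq:harmonic} with $X=\dist(u,v)$. The inner sum is
at most $(L+1)\rho^T_v(d_v(\xi))\leq8(L+1)\hat\rho_v(d_v(\xi))$.
\claimend{c)}

By c), used for $j-1$ and for $j$, and by~\eqref{eq:metropolis}, any two distinct states satisfy
\[
\Pr[\sigma_{j-1}=\sigma,\ \sigma_j=\sigma']\leq128n^2M(L+1)\,\pi(\sigma)\mathcal{P}(\sigma,\sigma').
\]
Let $f$ be a real function on states. Since $\sigma_0$ has distribution $\pi$ and is independent of
$\sigma_m$,
\begin{align*}
\mathrm{Var}_\pi(f)&\leq\Ex\big[(f(\sigma_0)-f(\sigma_m))^2\big]
\leq m\sum_{j=1}^m\Ex\big[(f(\sigma_{j-1})-f(\sigma_j))^2\big]\\
&\leq128m^2n^2M(L+1)\sum_{\sigma,\sigma'}\pi(\sigma)\mathcal{P}(\sigma,\sigma')(f(\sigma)-f(\sigma'))^2.
\end{align*}
So the spectral gap is at least $\Gamma=1/(256m^2n^2M(L+1))$. From any state, a lazy reversible chain
with this gap is at distance at most $\eta$ from $\pi$ after
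$\lceil\Gamma^{-1}\ln(1/(\eta\min_\sigma\pi(\sigma)))\rceil$ steps, see~\cite{levin-peres}.
\end{proof}

\subsection{Computing the weights}

\noindent{\bf Proof of Lemma~\ref{lemma:paths}.}
We can test whether $F_a(D)=0$ by giving every arc its least length, so we assume that
$F_a(D)\geq2^{-L}$. We perform one stage for each $T=1,2,4,\ldots,2^L$. A stage starts with weights
that are good for $T$; for $T=1$ all weights are $1$.

For a node $v$ and $\ell\in\{0,\ldots,D\}$, let $Y_{v,\ell}(w,u)$ be $1/\hat\rho_v(d_v(w))$ if $u=v$
and $d_v(w)\leq\ell$, and $0$ otherwise. Under $\pi$ its mean is $F_v(\ell)/Z$, and its values lie in
$[0,8/\rho^T_v(\ell)]$. We draw $S$ independent states by Lemma~\ref{lemma:mixing}, and we denote by
$\overline{Y}_{v,\ell}$ the empirical means. We use Hoeffding's inequality and a union bound over the
$n(D+1)$ pairs $(v,\ell)$. For $S=O\big(n^2(L+1)^2\log(n(D+1)(L+1)/\eta)\big)$, and a sufficiently
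small sampling error, with probability at least $1-\eta/(L+1)$ all pairs satisfy
\[
\big|Z\,\overline{Y}_{v,\ell}-F_v(\ell)\big|\leq\tfrac{1}{10}\max\{F_v(\ell),1/T\}.
\]
In particular $Z\,\overline{Y}_{b,0}\in[0.9,1.1]$. Let
$\hat F_v(\ell)=\overline{Y}_{v,\ell}/\overline{Y}_{b,0}$. Then $\max\{\hat F_v(\ell),1/T\}$ is within
a factor $2$ of $\max\{F_v(\ell),1/T\}$, and $\hat F_b=1$. Each $\hat F_v$ is a step function with at
most $S$ jumps, so it is stored in polynomial space.

The new weight $\hat\rho_v(\ell)$ is $1/\max\{\hat F_v(\ell),1/T\}$ rounded down to a power of $2$. It
is within a factor $4$ of $\rho^T_v(\ell)$, so the new weights are good for $2T$. In the last stage
$F_a(D)\geq1/T$, and we return $\max\{\hat F_a(D),1/T\}$.\hspace*{\fill}$\Box$\par\vspace{4mm}

\section{Computing the failure probability}\label{sec:failure}

Proposition~\ref{prop:cover} and Lemma~\ref{lemma:paths} give $p$ within a polynomial factor. To
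reach the factor $1\pm\eps$ we use the following weighted form of a theorem of Sinclair and Jerrum.

Let $\xi_1,\ldots,\xi_r$, with $r\geq1$, be independent variables with explicitly given finite
distributions, and let $A$ be an event. A \emph{prefix} $\alpha$ is an assignment of values to
$\xi_1,\ldots,\xi_i$, for some $0\leq i\leq r$. We denote by $p(\alpha)$ the probability that both
$\alpha$ and $A$ occur.

\begin{lemma}[see~\cite{sinclair-jerrum}]\label{lemma:boost}
Let $R\geq1$ be a known polynomial in the input size. Assume that for every prefix $\alpha$ we can
decide in polynomial time whether $p(\alpha)>0$. Assume also that, in time polynomial in the input
size and in $\log(1/\eta)$, we can compute a value $\hat p(\alpha)$ that is within a factor $R$ of
$p(\alpha)$ with probability at least $1-\eta$. Then there is an FPRAS for $\Pr[A]$. If $\Pr[A]>0$,
then we can also sample $(\xi_1,\ldots,\xi_r)$ conditioned on $A$, with total variation error $\eps$,
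in time polynomial in the input size and in $1/\eps$.
\end{lemma}
\begin{proof}
We may assume that $\Pr[A]>0$. The prefixes with $p(\alpha)>0$ form a tree, whose root $o$ is the
empty prefix and whose leaves are the outcomes in $A$. For a leaf we use the exact value
$\hat p(\alpha)=p(\alpha)$. Every other estimate is computed when it is first needed, and then
stored. Assume for now that all estimates are within a factor $R$.

We give weight $\hat p(\alpha)$ to the edge between $\alpha$ and its parent, and we add a loop of
weight $\hat p(o)$ at the root. The lazy random walk on this tree has stationary distribution
$\pi(\alpha)=\deg(\alpha)/Z$, where $\deg$ is the weighted degree and $Z$ is the sum of all degrees.
At each depth, the values of $p$ on the descendants of $\alpha$ sum to $p(\alpha)$. So the degrees in
the subtree of $\alpha$ sum to at most $2R(r+1)p(\alpha)\leq2R^2(r+1)\hat p(\alpha)$.

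Let $S$ be a set of nodes that does not contain $o$. The subtrees of its topmost nodes cover $S$, and
the edges above these nodes leave $S$. Since one side of every cut avoids $o$, the conductance of the
walk is at least $1/(4R^2(r+1))$. Moreover $Z\leq2R(r+1)\Pr[A]$, so both the root and the set of
leaves have stationary probability at least $1/(2R^2(r+1))$. By Cheeger's
inequality~\cite{sinclair-jerrum,levin-peres}, the walk started at $o$ mixes in polynomial time. The
identity
\[
\Pr[A]=\deg(o)\cdot\frac{\pi(\text{leaves})}{\pi(o)}
\]
gives the FPRAS, as the two probabilities can be estimated by repeated sampling. The distribution
$\pi$ conditioned on the leaves is the required conditional distribution, which gives the sampler.

Finally, imagine that all estimates are drawn in advance, and that the inaccurate ones are replaced
by the exact values. The analysis above applies to the corrected estimates. The actual execution
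coincides with the corrected one until it requests an inaccurate estimate. Only polynomially many
estimates are requested, so a small enough $\eta$ makes this event negligible.
\end{proof}

{
\renewcommand{\thetheorem}{\ref{th:main}}
\begin{theorem}
There is an FPRAS for the failure probability of a random planar network. Moreover, if $p>0$, then
in time polynomial in the input size and in $1/\eps$ we can sample the capacities conditioned on
$\MF\leq D$, with total variation error at most $\eps$.
\end{theorem}
\addtocounter{theorem}{-1}
}
\begin{proof}
We apply Lemma~\ref{lemma:boost} to the capacities and to the event $\MF\leq D$. Conditioning on a
prefix $\alpha$ makes some capacities deterministic. The result is again a random planar network, for
which the same values of $n$, $L$ and $B$ are valid, and $p(\alpha)$ is its failure probability
multiplied by the known probability of $\alpha$.

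To decide whether $p(\alpha)>0$, we give every remaining capacity its least value and we compute a max
flow. To estimate $p(\alpha)$, we build the independent cover of the conditioned network, which has
$n(2n+1)$ nodes. We estimate each $\tp_z$ by Lemma~\ref{lemma:paths}, with error probability
$\eta/n$, and we take the maximum. By Proposition~\ref{prop:cover}, this is within a factor
$R=2(2B)^{34}$ of the failure probability of the conditioned network.
\end{proof}

\section{Expected vitality and multiple demands}\label{sec:corollaries}

We derive the two corollaries stated in the introduction. As usual, the error probability of an FPRAS
is reduced to $\eta$ by taking the median of $O(\log(1/\eta))$ runs.

{
\renewcommand{\thecorollary}{\ref{cor:loss}}
\begin{corollary}
There is an FPRAS for $\Ex[\max\{D-\MF,0\}]$ in random planar networks.
\end{corollary}
\addtocounter{corollary}{-1}
}
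\begin{proof}
Let $X=\max\{D-\MF,0\}$, which is an integer between $0$ and $D$. Let $\tau_{-1}=0$ and
$\tau_i=(1+\eps)^i$ for $i\geq0$, and let $X'$ be the largest $\tau_i$ not exceeding $X$. Then
$X/(1+\eps)\leq X'\leq X$, and
\[
\Ex[X']=\sum_{i\geq0,\ \tau_i\leq D}(\tau_i-\tau_{i-1})\Pr\big[\MF\leq\lfloor D-\tau_i\rfloor\big].
\]
The sum has $O(\eps^{-1}\log(D+2))$ terms, all with positive coefficients. We approximate each of them
by Theorem~\ref{th:main}, and we rescale $\eps$ by a constant.
\end{proof}

{
\renewcommand{\thecorollary}{\ref{cor:multiple}}
\begin{corollary}
Given a random planar network and triples $(s_i,t_i,D_i)$, for $1\leq i\leq k$, there is an FPRAS
for the probability that, for at least one $i$, the max flow from $s_i$ to $t_i$ is at most $D_i$.
\end{corollary}
\addtocounter{corollary}{-1}
}
\begin{proof}
After conditioning on any prefix, the probability of the union of the $k$ events is within a factor
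$k$ of the largest of their probabilities. We test the latter for zero by $k$ max flow computations,
we estimate it by Theorem~\ref{th:main}, and we apply Lemma~\ref{lemma:boost}.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

We showed that the lower tail of the $st$-max flow has an FPRAS in planar networks, directed or not,
with independent random capacities on edges and vertices. The reason is structural: up to a
polynomial factor, a small cut is as likely as a short path in the independent cover of the dual.

The exponent of our running time is large, mainly because of the factor $(2B)^{34}$, and the algorithm
is not practical as it stands. It would be interesting to determine the true gap in
Proposition~\ref{prop:cover}. Our result gives no relative approximation of $\Pr[\MF>D]$ when this
probability is small. It also does not cover directed networks of higher genus, or flows with several
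sources and sinks in arbitrary position, where a cut can consist of several cycles and one winding
number no longer describes it.

\end{document}
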